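# Orbital stability of every ground state of the Schrödinger–KdV system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert and Bhattarai proved that the set of energy minimizers of the NLS–KdV system at fixed mass and momentum is stable. Under the same hypotheses, we prove that this set is always a finite union of orbits and that each orbit is stable. The minimizer is unique up to symmetries outside a parameter set of Hausdorff dimension at most one, and uniqueness can fail. We also obtain stable two-parameter families for KdV powers $4/3\le p<4$. The main ingredient is a partial nondegeneracy theorem that requires no smallness assumption.

## 1. Introduction

Consider
$$
iu_t+u_{xx}+\tau_1|u|^qu=-\alpha uv,\qquad v_t+v_{xxx}+\tau_2v^pv_x=-\tfrac\alpha2(|u|^2)_x \tag{1}
$$
in $Y=H^1(\mathbb R;\mathbb C)\times H^1(\mathbb R;\mathbb R)$. Throughout,
$$\alpha>0,\quad \tau_1\ge0,\quad \tau_2>0,\quad 1\le q<4,\quad 1\le p<4,$$
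and $p$ is rational with odd denominator. Write $\|\cdot\|$ for the $L^2$ norm, $\beta_1=\frac{2\tau_1}{q+2}$ and $\beta_2=\frac{2\tau_2}{(p+1)(p+2)}$. The flow conserves
$$
E(u,v)=\int\big(|u_x|^2+v_x^2-\beta_1|u|^{q+2}-\beta_2v^{p+2}-\alpha|u|^2v\big),
$$
$$
H(u)=\|u\|^2,\qquad G(u,v)=\|v\|^2+\operatorname{Im}\int u\bar u_x .
$$
System (1) is locally well posed in $Y$, with an existence time depending only on the norm of the data ([4, Theorem 2.1], with one short wave equal to zero).

Real solutions of
$$
-\phi''+\sigma\phi=\tau_1|\phi|^q\phi+\alpha\phi\psi,\qquad -\psi''+c\psi=\tfrac{\tau_2}{p+1}\psi^{p+1}+\tfrac\alpha2\phi^2 \tag{2}
$$
give solitary waves of speed $c$ with initial data $(e^{icx/2}\phi,\psi)$. The *orbit* of $(u,v)$ is $\{(e^{i\theta}u(\cdot+y),v(\cdot+y)):\theta,y\in\mathbb R\}$. A subset of $Y$ is *stable* if, for every $\varepsilon>0$, all solutions starting close enough to it are global and remain within $\varepsilon$ of it.

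Define
$$
I(s,a)=\inf\{E:\|u\|^2=s,\ \|v\|^2=a\},\qquad W(s,m)=\inf\{E:H=s,\ G=m\},
$$
and let $\mathcal S_{s,a}$ and $\mathcal F_{s,m}$ be the corresponding sets of minimizers.

### Previous results

Extending work of Albert and Angulo [1], Albert and Bhattarai proved the following theorem, which we use.

**Theorem A** ([2, Theorem 1.1]). *Let $s,a>0$. Every sequence with $\|f_n\|^2\to s$, $\|g_n\|^2\to a$ and $E(f_n,g_n)\to I(s,a)$ has a subsequence that converges in $Y$, after translations, to an element of $\mathcal S_{s,a}$. Every element of $\mathcal S_{s,a}$ has the form $(e^{i\theta}\phi,\psi)$, where $\phi,\psi>0$ solve (2) for some $\sigma,c$.*

For $p=1$ they deduced that the *set* $\mathcal F_{s,m}$ is nonempty and stable. They noted that this is weaker than orbital stability, and left open whether $v\ne0$ on $\mathcal F_{s,m}$ when $\tau_1>0$. Bhattarai, Corcho and Panthee [4] obtained set stability for $1\le p<4/3$ in a multicomponent version of (1). For $p>4/3$ one has $W=-\infty$ (see Section 4).

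To my knowledge, stability of individual coupled waves was known only in special regimes. These are the explicit families of Chen [7] and Cui–Ji [9], and, for $\tau_1=0$ and $p=1$, the waves near a bifurcation from the KdV soliton studied by Hornick and Pelinovsky [11]. See also [3]. Uniqueness and nondegeneracy at fixed $(\sigma,c)$ are known when both self-interactions are absent, $\tau_1=\tau_2=0$ [13, 8].

### New results

For $0<R\le\infty$ put
$$W^R(s,m)=\inf\{E:H=s,\ G=m,\ \|v\|^2\le R\},$$
with set of minimizers $\mathcal F^R_{s,m}$. For $s>0$, call $(s,m,R)$ *admissible* in either of two cases:

* $R=\infty$, $p<4/3$, and $m\in\mathbb R$ is arbitrary. Here $\mathcal F^R_{s,m}=\mathcal F_{s,m}$.
* $R<\infty$ and $m<\frac R2+\frac{s}{2R}\big(I(s,R)-I(s,0)\big)$.

**Theorem 1.**

**(a)** *For every admissible $(s,m,R)$, the set $\mathcal F^R_{s,m}$ is nonempty and stable. Each of its orbits contains a wave $(e^{icx/2}\phi,\psi)$ with $c>0$ and $\phi,\psi>0$.*

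**(b)** *Let $p\in\{1,2,3\}$. Then $\mathcal S_{s,a}$ consists of finitely many orbits for all $s,a>0$. For every admissible $(s,m,R)$, the set $\mathcal F^R_{s,m}$ consists of finitely many orbits, and each of them is stable.*

**(c)** *For every $p$, the set $\mathcal S_{s,a}$ is a single orbit for all $(s,a)$ outside a set of Hausdorff dimension at most one. For fixed $R$, the set $\mathcal F^R_{s,m}$ is a single stable orbit for all admissible $(s,m)$ outside such a set.*

In particular, **every solitary wave in the stability theorem of [2] is orbitally stable, with no exceptional parameters**. For noninteger $p$, I do not prove finiteness at the exceptional parameters of (c).

"Finitely many" cannot be replaced by "one".

**Theorem 2.**

**(a)** *Let $p=1$ and fix $\tau_1,\tau_2,q,s$. For every sufficiently small $\alpha$ there is an $m$ such that $\mathcal F_{s,m}$ contains two waves with different speeds.*

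**(b)** *Let $\tau_1=0$ and fix $p,\tau_2$. For every sufficiently small $\alpha$, some $\mathcal S_{s,a}$ contains at least two orbits.*

The passage from compactness to stability is due to Cazenave and Lions [6]. Garrisi and Georgiev [10] used finiteness of the set of minimizers to obtain stability of each orbit for scalar equations, where they prove full nondegeneracy. Here we prove that any degenerate direction must change the speed $c$ (Proposition 4), and combine this with an analytic Lyapunov–Schmidt reduction.

## 2. Profiles

A *profile* is a solution $z=(\phi,\psi,\sigma,c)$ of (2) with $\phi,\psi\in H^1$ positive, even, and nonincreasing on $(0,\infty)$. Multiplying (2) by $\phi$ and $\psi$ gives
$$
\tfrac{d}{dr}\big|_{r=1}E(\sqrt r\phi,\psi)=-\sigma\|\phi\|^2,\qquad \tfrac{d}{dr}\big|_{r=1}E(\phi,\sqrt r\psi)=-c\|\psi\|^2 . \tag{3}
$$
Thus the pair $(\phi,\psi)$ determines $z$, and we also call this pair a profile. For $x>0$ set
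$$
\rho=\phi^2,\qquad b=\rho(0)-\rho,\qquad \kappa=-\rho'/\rho,\qquad \Pi(x)=\alpha\int_x^\infty\rho|\psi'| .
$$
Put $V_1=\sigma-(q+1)\tau_1\phi^q-\alpha\psi$ and $V_2=c-\tau_2\psi^p$. Then
$$
\phi'''=V_1\phi'-\alpha\phi\psi',\qquad \psi'''=V_2\psi'-\alpha\phi\phi'. \tag{4}
$$

**Lemma 3.** *Every profile has the following properties.*

1. *$\sigma,c>0$. The functions $\phi,\psi$ are real analytic and decay exponentially, together with their first three derivatives. Moreover $\phi',\psi'<0$ on $(0,\infty)$, and $\phi''(0),\psi''(0)<0$.*
2. *$\rho\kappa'\ge2\Pi>0$. In particular $\kappa$ is positive and increasing.*
3. *$|\rho'|/x$ and $|\psi'|/x$ are nonincreasing. In particular $2b\ge x|\rho'|$.*

*Proof.* (1) If $\sigma\le0$ or $c\le0$, one component would be positive and strictly concave on $\mathbb R$, which is impossible. Analyticity and decay follow from standard ODE theory and comparison. By (4), $-\phi'$ and $-\psi'$ are nonnegative, nonzero supersolutions of linear equations on $(0,\infty)$. The strong maximum principle and Hopf's lemma give the strict signs.

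(2) Let $U=\phi''/\phi=\sigma-\tau_1\phi^q-\alpha\psi$, so that $U'\ge\alpha|\psi'|$. The function $\frac12\rho\kappa'=\phi'^2-U\rho$ vanishes at infinity and has derivative $-U'\rho$. It is therefore at least $\Pi$.

(3) We show that $x\rho''-\rho'\ge0$. On the initial interval where $U\le0$, its derivative is $x(4U\rho'+2U'\rho)\ge0$. Where $U>0$, we have $\rho''=2\phi'^2+2U\rho>0$ and $-\rho'>0$. So $|\rho'|/x$ is nonincreasing, and integration gives $2b\ge x|\rho'|$.

Next let $e=x\psi''-\psi'=x^2(\psi'/x)'$. It vanishes at $0$ and at infinity, and
$$e'/x^2=V_2\,\psi'/x+\tfrac\alpha2|\rho'|/x .$$
At a negative minimum of $e$, this identity forces $V_2>0$. Differentiating it at that point gives
$$e''/x^2=V_2'\psi'/x+V_2e/x^2+\tfrac\alpha2(|\rho'|/x)'<0,$$
a contradiction. Hence $e\ge0$. ∎

## 3. Nondegeneracy at fixed speed

**Proposition 4.** *Let $z$ be a profile and $\mu\in\mathbb R$. Suppose $h,k$ are real, even, exponentially decaying solutions of*
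$$
-h''+V_1h-\alpha\phi k=-\mu\phi,\qquad -k''+V_2k-\alpha\phi h=0, \tag{5}
$$
*with $\int\phi h=\int\psi k=0$. Then $h=k=0$ and $\mu=0$.*

*Proof.* If $k\equiv0$, then (5) gives $h=0$ and $\mu=0$. Suppose $k\not\equiv0$. Changing all signs if necessary, assume $\mu\ge0$. By (5), $h$ and $k$ are analytic and their first two derivatives decay exponentially. We work on $(0,\infty)$, and integrals without limits in this proof are over $(0,\infty)$.

Define
$$
\xi=-h/\phi',\qquad \eta=-k/\psi',\qquad w=\tfrac\alpha2|\rho'||\psi'|>0,
$$
$$
F=h\phi''-h'\phi'=\phi'^2\xi',\qquad J=k'\psi'-k\psi''=-\psi'^2\eta'.
$$
From (4) and (5), $J'=w(\xi-\eta)$ and $F'=J'-\mu\phi\phi'$. Consequently
$$
F=J-\frac\mu2\rho,\qquad \Big(\frac{J'}w\Big)'=\Big(\frac1{\phi'^2}+\frac1{\psi'^2}\Big)J-\frac{\mu\rho}{2\phi'^2}. \tag{6}
$$

**Step 1: signs.** Integrating the second equation in (5) gives $\int V_2k=0$. Also $\int\psi k=0$, and $V_2/\psi=c/\psi-\tau_2\psi^{p-1}$ is strictly increasing in $x$. It follows that $k$ changes sign at least twice. Indeed, if it changed sign only at $y$, then $\big(V_2/\psi-(V_2/\psi)(y)\big)\psi k$ would have one sign and integral zero. Thus $\eta$ is not monotone, and $J$ takes both signs.

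By (6), $J$ has no negative local minimum. Since $J(\infty)=0$, the inequality $J(y)\ge0$ implies $J\ge0$ on $[y,\infty)$. So there is $x_1>0$ with
$$J<0\ \text{ on }(0,x_1),\qquad J\ge0\ \text{ on }[x_1,\infty).$$
Moreover $J$ has a positive maximum, so (6) forces $\mu>0$.

The function $\eta$ increases up to $x_1$ and decreases afterwards. Hence there are points $0<y_1<x_1<y_2$ such that $k$ is negative on $(0,y_1)$, positive on $(y_1,y_2)$, and negative on $(y_2,\infty)$. From $J'(x_1)\ge0$, (6), and $\phi'^2=\rho\kappa^2/4$ we obtain
$$
\xi(x_1)\ge\eta(x_1)>0,\qquad \xi'\le-2\mu/\kappa^2\quad\text{on }(0,x_1]. \tag{7}
$$

We also have
$$\int\psi^{p+1}k<0. \tag{8}$$
To see this, note that the ratio of the derivatives of $y^p$ and $\tau_2y^{p-1}-c/y$ is $p/\big((p-1)\tau_2y^{-1}+cy^{-p-1}\big)$, which is strictly increasing. So $\psi^p$ is a strictly convex function of $V_2/\psi$. Choose $A,B$ so that $\psi^p-A-BV_2/\psi$ vanishes at $y_1$ and $y_2$. Its sign is then opposite to that of $k$. Multiplying by $\psi k$ and integrating proves (8).

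**Step 2: integral identities.** Put $N=\int\rho$ and
$$
P=\tau_1\!\int\phi^{q+1}h,\quad Q=\tfrac{\tau_2}{p+1}\!\int\psi^{p+1}k,\quad X=\alpha\!\int\phi\psi h,\quad Z=\tfrac\alpha2\!\int\rho k,
$$
and let $S=Q+X+Z$. Testing (5) against $\phi$ and $\psi$ gives
$$\mu N=qP+2Z,\qquad X=Z-pQ.$$
By (8), $S=2Z-(p-1)Q\ge2Z$. By (2) and the orthogonality conditions,
$$\int J=-2\int k\psi''=2(Q+Z),\qquad \int F=2\int h\phi''=-2(P+X).$$
So (6) gives $\mu N=4P+4S$. Comparing the two expressions for $\mu N$, we find
$$(4-q)\mu N=8Z-4qS,\qquad (4-q)P=2Z-4S.$$
The first identity yields $qS<2Z\le S$. This is already a contradiction if $q=1$. If $q>1$, it gives $S<0$ and $Z<0$. Then $P=\mu N/4-S>0$, and the second identity yields
$$2S<Z<0. \tag{9}$$

Let $M(x)=2\int_0^x\phi h=\int_0^x|\rho'|\xi$. Integration by parts gives $2X=\alpha\int|\psi'|M$, and therefore
$$2S=\int\big(J+\alpha|\psi'|M\big). \tag{10}$$
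Put $\theta=\min\{1,\,y_1\kappa(y_1)\}$. We will prove that $2S\ge\theta Z$. Since $Z<0$, this implies $2S\ge Z$, contradicting (9).

**Step 3: an inequality for $\rho$ on $(0,x_1]$.** Let $\Sigma=M+\rho\xi$. Then $\Sigma'=\rho\xi'=(4J-2\mu\rho)/\kappa^2$. Also $\Sigma(\infty)=0$, because $M(\infty)=0$ and $\rho\xi=2\phi h/\kappa$. Thus
$$
\Sigma(x)=\int_x^\infty\frac{2\mu\rho-4J}{\kappa^2},\qquad \Big(\frac M\rho\Big)'=\frac{\kappa\Sigma}{\rho}. \tag{11}
$$
Since $b\xi=O(x)$ at $0$, we have $M=b\xi-\int_0^xb\xi'$. By (7) and Lemma 3,
$$
M\ge\tfrac12x|\rho'|\xi>0\quad\text{and}\quad M\ge2\mu\int_0^x\frac b{\kappa^2}\qquad\text{on }(0,x_1]. \tag{12}
$$
Now $M(x_1)\le\Sigma(x_1)$ and $J\ge0$ beyond $x_1$. So (11) and (12) give $\int_0^{x_1}b/\kappa^2\le\int_{x_1}^\infty\rho/\kappa^2$. Using Lemma 3 again, for $0<x\le x_1$ we get
$$
\frac1{2\kappa(x)}\int_0^xy\rho(y)\,dy\le\int_0^x\frac b{\kappa^2}\le\int_x^\infty\frac{\rho}{\kappa^2}=\int_x^\infty\frac{|\rho'|}{\kappa^3}\le\frac{\rho(x)}{\kappa(x)^3}. \tag{13}
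$$

We claim that
$$\Phi(x):=x^2\rho(x)-\int_0^xy\rho(y)\,dy\ge0\qquad\text{on }(0,x_1]. \tag{14}$$
If $x\kappa(x)\ge3/2$, this follows from (13). Otherwise $\rho(y)\le\rho(x)e^{\frac32(1-y/x)}$ for $y\le x$, because $\kappa$ increases. Then
$$\int_0^xy\rho(y)\,dy\le\tfrac49\big(e^{3/2}-\tfrac52\big)x^2\rho(x)<x^2\rho(x).$$

**Step 4: the interval $(0,x_1)$.** Since $J(x_1)=0$, we have $\int_0^{x_1}J=-\int_0^{x_1}xw(\xi-\eta)$. By (12), $\alpha|\psi'|M\ge xw\xi$ on this interval. Hence
$$\int_0^{x_1}\big(J+\alpha|\psi'|M\big)\ge\int_0^{x_1}xw\eta=\frac\alpha2\int_0^{x_1}x\kappa\rho k .$$

We check that $\int_0^{x_1}(x\kappa-\theta)\rho k\ge0$. The integrand is nonnegative on $(y_1,x_1)$. If $\theta=y_1\kappa(y_1)$, it is nonnegative on $(0,y_1)$ as well.

If $\theta=1$, use $\Phi'=x(1-x\kappa)\rho$. On $(0,y_1)$ the function $|k|/x=|\eta|\cdot|\psi'|/x$ is nonincreasing, by Step 1 and Lemma 3. Since $k(y_1)=0$ and $\Phi=O(x^2)$, (14) gives
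$$\int_0^{y_1}(x\kappa-1)\rho k=\int_0^{y_1}\Phi'\,\frac{|k|}x=-\int_0^{y_1}\Phi\,\Big(\frac{|k|}x\Big)'\ge0 .$$
In both cases,
$$\int_0^{x_1}\big(J+\alpha|\psi'|M\big)\ge\frac{\alpha\theta}2\int_0^{x_1}\rho k. \tag{15}$$

**Step 5: the interval $(x_1,\infty)$.** Here $J\ge0$. By (11) and $\Pi\le\rho\kappa'/2$,
$$\Pi\,(M/\rho)'\ge-(\kappa^2)'\int_x^\infty J/\kappa^2 .$$
By Fubini's theorem, the integral of the right side over $(x_1,\infty)$ is at least $-\int_{x_1}^\infty J$.

Write $\alpha|\psi'|M=-\Pi'M/\rho$ and integrate by parts. The boundary term at infinity vanishes because $\Pi/\rho\le\alpha\psi$. Using (12) and (7), we obtain
$$
\int_{x_1}^\infty\big(J+\alpha|\psi'|M\big)\ge\frac{\Pi M}{\rho}(x_1)\ge\frac{x_1\kappa(x_1)}2\,\eta(x_1)\Pi(x_1)\ge\frac{\alpha\theta}2\int_{x_1}^\infty\rho k. \tag{16}
$$
The last step uses $x_1\kappa(x_1)\ge\theta$, $\eta(x_1)>0$, and $k\le\eta(x_1)|\psi'|$.

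Adding (15) and (16) and using (10) gives $2S\ge\theta Z$, the required contradiction. ∎

## 4. The variational problems

Let $\nu=(4+p)/(4-p)$. If $\|f\|^2=s$ and $\|g\|^2=a$, the Gagliardo–Nirenberg and Young inequalities give
$$E(f,g)\ge\tfrac12\big(\|f'\|^2+\|g'\|^2\big)-C(1+a^\nu), \tag{17}$$
where $C$ is bounded for bounded $s$ and $\alpha$. Dilation shows that $I\le0$.

We use the classical scalar results recalled in [2, Section 2]. First, $I(0,a)=-C_1a^\nu$ with $C_1>0$. Its unique positive even minimizer is a soliton $\Psi_a$, with $\Psi_a(0)$ proportional to $a^{2/(4-p)}$. Second, $I(s,0)$ is a constant multiple of $s^{(4+q)/(4-q)}$. It vanishes if $\tau_1=0$, and has a positive minimizer if $\tau_1>0$.

**Lemma 5.**

1. *$I$ is continuous on $(0,\infty)\times[0,\infty)$ and locally semiconcave on $(0,\infty)^2$.*
2. *For each $s>0$ there is $C_s>0$ such that $I(s,a)\le I(s,0)-C_sa^{2/3}$ for small $a$.*
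3. *For $s,a>0$, each orbit in $\mathcal S_{s,a}$ contains exactly one profile.*
4. *If $a_n\to a>0$, every sequence of profiles in $\mathcal S_{s,a_n}$ has a subsequence converging in $H^1\times H^1\times\mathbb R^2$ to a profile in $\mathcal S_{s,a}$.*

*Proof.* (1) We have $I(s,a)=\inf_{\|f\|=\|g\|=1}E(\sqrt sf,\sqrt ag)$, so $I$ is upper semicontinuous. Locally in $(0,\infty)^2$, (17) lets us restrict the infimum to a bounded subset of $Y$. The functions of $(s,a)$ that occur then have uniformly bounded second derivatives. This gives semiconcavity and continuity. As $a\to0$, minimizers stay bounded in $Y$, so $\int v^{p+2}$ and $\int|u|^2v$ tend to zero. This gives lower semicontinuity at $a=0$.

(2) If $\tau_1>0$, let $f>0$ minimize $I(s,0)$. Then $E(f,\sqrt{a/s}\,f)\le I(s,0)+Ca-C'\sqrt a$ with $C'>0$. If $\tau_1=0$, take $f>0$ in $H^1$ with $\|f\|=1$, and let $f_r=r^{1/2}f(r\,\cdot)$. For $a\le1$ we have $E(\sqrt sf_r,\sqrt af_r)\le Cr^2-C'\sqrt{ar}$. Choose $r$ to be a small multiple of $a^{1/3}$.

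(3) Let $(\phi,\psi)$ be a positive minimizer. By the Pólya–Szegő and Hardy–Littlewood inequalities, its symmetric decreasing rearrangement $(\phi^*,\psi^*)$ is also a minimizer, and equality holds in each inequality. The rearranged pair is a profile, so $(\phi^*)'\ne0$ away from $0$.

The equality case of Pólya–Szegő [5] now shows that $\phi=\phi^*$ after a translation. Since $\phi^2$ is strictly symmetric decreasing, the equality $\int\phi^2\psi=\int\phi^2\psi^*$ forces $\psi=\psi^*$ [12, Theorem 3.4]. Positivity fixes the phase, and evenness fixes the translation.

(4) Apply (1) and Theorem A. The translations are bounded, because $\phi_n(x)^2\le s/(2|x|)$ and the limit is nonzero. They can therefore be omitted. The multipliers converge by (3). ∎

The next reduction adapts an idea from [1, 2]. Put
$$\Lambda(a)=I(s,a)+(a-m)^2/s.$$

**Lemma 6.** *Let $(s,m,R)$ be admissible.*

1. *The minimum points of $\Lambda$ on $0\le a\le R$ form a nonempty compact set $\mathcal A\subset(0,R)$, and $W^R(s,m)=\min\Lambda$.*
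2. *$\mathcal F^R_{s,m}$ is the union of the orbits of $(e^{icx/2}\phi,\psi)$, over all profiles in $\mathcal S_{s,a}$ with $a\in\mathcal A$. These profiles satisfy $a=m+sc/2$.*
3. *If $H(u_n)\to s$, $G(u_n,v_n)\to m$, $\|v_n\|^2\le R$ and $E(u_n,v_n)\to W^R(s,m)$, then a subsequence converges in $Y$, after translations, to an element of $\mathcal F^R_{s,m}$.*

*Proof.* If $R<\infty$, admissibility says exactly that $\Lambda(R)>\Lambda(0)$. If $R=\infty$, then $\nu<2$, and $\Lambda(a)\to\infty$ by (17). Lemma 5(2) excludes $a=0$. This proves the assertion about $\mathcal A$.

Suppose $H(u)=s$, $G(u,v)=m$ and $\|v\|^2=a$. Put $\gamma=(a-m)/s$ and $f=e^{-i\gamma x}u$. Then $\operatorname{Im}\int f\bar f_x=0$, and
$$E(u,v)=E(f,v)+(a-m)^2/s\ge\Lambda(a). \tag{18}$$
Conversely, every real pair $(f,v)$ with masses $(s,a)$ arises in this way. So $W^R=\min\Lambda$, and $(u,v)$ is a minimizer exactly when $a\in\mathcal A$ and $(f,v)\in\mathcal S_{s,a}$.

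For a profile in such an $\mathcal S_{s,a}$, the function $a'\mapsto E(\phi,\sqrt{a'/a}\,\psi)+(a'-m)^2/s$ has a local minimum at $a$. By (3), $c=2\gamma$. This proves (1) and (2).

For (3), apply (18) to each $(u_n,v_n)$ with its own values of $H$ and $G$. The masses $a_n=\|v_n\|^2$ are bounded, by (17) if $R=\infty$. By continuity of $I$, a subsequence has $a_n\to a\in\mathcal A$ and $E(f_n,v_n)\to I(s,a)$. Theorem A gives convergence of $(f_n,v_n)(\cdot+y_n)$ along a further subsequence. We may also assume that $e^{i\gamma_ny_n}$ converges, and then $(u_n,v_n)(\cdot+y_n)$ converges. ∎

If $p>4/3$, then $\nu>2$ and $I(s,a)\le I(s,0)-C_1a^\nu$. Thus $\Lambda(a)\to-\infty$ and $W=-\infty$, so the cutoff $R$ is needed.

## 5. Finitely many orbits

**Proposition 7.** *If $p\in\{1,2,3\}$, then every $\mathcal S_{s,a}$ with $s,a>0$, and every $\mathcal F^R_{s,m}$ with admissible parameters, consists of finitely many orbits.*

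*Proof.* Let $\mathcal K$ be the corresponding set of profiles. It is compact by Lemmas 5 and 6. Its elements satisfy
$$\|\phi\|^2=s,\qquad \|\psi\|^2=\ell+\lambda c, \tag{19}$$
where $(\ell,\lambda)=(a,0)$ in the first case and $(\ell,\lambda)=(m,s/2)$ in the second. In both cases the minimal energy is $\mathcal E=E(\phi,\psi)+\lambda c^2/2$.

Suppose $\mathcal K$ is infinite. Its accumulation points form a nonempty compact set. Choose one, $z_0=(\phi_0,\psi_0,\sigma_0,c_0)$, with **maximal speed** $c_0$.

*An analytic formulation.* Since $q$ need not be an integer, we first normalize the decay rate of $\phi$. Write $\phi(x)=f(\sqrt\sigma x)$ and $\psi(x)=g(\sqrt\sigma x)$. Then (2) and (19) become
$$
\begin{aligned}
&f-\sigma^{-1}(1-\partial^2)^{-1}(\tau_1f^{q+1}+\alpha fg)=0,&\quad&\sigma^{-1/2}\|f\|^2-s=0,\\
&g-(c-\sigma\partial^2)^{-1}\big(\tfrac{\tau_2}{p+1}g^{p+1}+\tfrac\alpha2f^2\big)=0,&&\sigma^{-1/2}\|g\|^2-\ell-\lambda c=0.
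\end{aligned} \tag{20}
$$
Denote the four left sides by $\Theta(f,g,\sigma,c)$. Let $\mathcal B_\gamma$ be the space of even continuous functions with norm $\sup e^{\gamma|y|}|f(y)|<\infty$. Fix $0<\delta<\frac13\min\{1,\sqrt{c_0/\sigma_0}\}$ and put $\mathcal B=\mathcal B_1\times\mathcal B_\delta$.

For $j\in\mathcal B_{1+\delta}$ and $y\ge0$, the formula for the resolvent kernel gives
$$\frac d{dy}\Big(e^y\big((1-\partial^2)^{-1}j\big)(y)\Big)=e^{2y}\int_y^\infty e^{-r}j(r)\,dr=O\big(e^{-\delta y}\|j\|_{\mathcal B_{1+\delta}}\big). \tag{21}$$
By Arzelà–Ascoli, $(1-\partial^2)^{-1}:\mathcal B_{1+\delta}\to\mathcal B_1$ is compact. For $(\sigma,c)$ near $(\sigma_0,c_0)$, the kernel of $(c-\sigma\partial^2)^{-1}$ and its derivative are $O(e^{-3\delta|y|})$. So this operator is compact from $\mathcal B_{2\delta}$ to $\mathcal B_\delta$, and it is analytic in $(\sigma,c)$ by the resolvent identity.

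Suppose profiles $z_n$ converge to $z_0$. Then $f_n,g_n$ converge uniformly, and are uniformly small outside a fixed interval. For large $n$, the comparison principle gives first $f_n\le Ce^{-(1-\delta/2)|y|}$ and then $g_n\le Ce^{-3\delta|y|}$. Hence $\tau_1f_n^{q+1}+\alpha f_ng_n$ is bounded in $\mathcal B_{1+2\delta}$, and so converges in $\mathcal B_{1+\delta}$. It follows that $(f_n,g_n)\to(f_0,g_0)$ in $\mathcal B$.

By (21), $e^{|y|}f_0\ge f_0(0)>0$. The binomial series, applied to $e^{|y|}f$, therefore shows that $f\mapsto f^{q+1}$ is analytic from a neighbourhood of $f_0$ in $\mathcal B_1$ into $\mathcal B_{q+1}\subset\mathcal B_{1+\delta}$. The other nonlinearities are polynomial, because $p$ is an integer. Thus $\Theta$ is analytic near $(f_0,g_0,\sigma_0,c_0)$, with values in $\mathcal B\times\mathbb R^2$.

*Reduction to a curve.* Let $L:\mathcal B\times\mathbb R\to\mathcal B\times\mathbb R^2$ be the derivative of $\Theta$ in $(f,g,\sigma)$ at this point. It is a compact perturbation of the inclusion, so it is Fredholm of index $-1$. If $L(\dot f,\dot g,\mu)=0$, then
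$$h=\dot f(\sqrt{\sigma_0}\,x)+\tfrac{\mu}{2\sigma_0}x\phi_0',\qquad k=\dot g(\sqrt{\sigma_0}\,x)+\tfrac{\mu}{2\sigma_0}x\psi_0'$$
satisfy the hypotheses of Proposition 4. Hence $L$ is injective.

Let $\mathsf P$ be a bounded projection onto the range of $L$, which has codimension one. By the analytic implicit function theorem, the nearby zeros of $\mathsf P\Theta$ form an analytic curve parametrized by $c\in(c_0-\varepsilon,c_0+\varepsilon)$. Along it, $(1-\mathsf P)\Theta$ is a scalar analytic function of $c$. Its zeros accumulate at $c_0$, because $z_0$ is an accumulation point of $\mathcal K$. So it vanishes identically, and the whole curve solves (2) and (19).

*The curve consists of minimizers.* By the differential equations, $(f'',g'')$ is also analytic in $c$ with values in $\mathcal B$. Hence $(\phi,\psi)$ is a $C^1$ function of $c$ with values in $H^1\times H^1$. By (2) and (19),
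$$\frac{d\mathcal E}{dc}=-\sigma\frac{d}{dc}\|\phi\|^2-c\frac d{dc}\|\psi\|^2+\lambda c=0 .$$
In the second case, $\|\psi\|^2<R$ for $c$ near $c_0$. So every point of the curve near $z_0$ gives a minimizer. It is even and has $\phi>0$, so it lies in $\mathcal K$ by Lemma 5(3).

Thus $\mathcal K$ has accumulation points with $c>c_0$, a contradiction. ∎

**Proof of Theorem 1(a) and (b).** In view of Lemmas 3 and 6 and Proposition 7, only stability remains. Let $\mathcal M$ be either $\mathcal F^R_{s,m}$ or, for integer $p$, one of its orbits.

Distinct orbits are a positive distance apart, since phases form a compact group and translates going to infinity tend weakly to zero. So for small $\varepsilon$, the closed $\varepsilon$-neighbourhood of $\mathcal M$ is bounded, lies in $\{\|v\|^2<R\}$, and meets $\mathcal F^R_{s,m}$ only in $\mathcal M$. A solution that stays in this neighbourhood is global.

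If $\mathcal M$ is not stable, then for some such $\varepsilon$ there are solutions $U_n$ and times $t_n$ with
$$\operatorname{dist}(U_n(0),\mathcal M)\to0,\qquad \operatorname{dist}(U_n(t_n),\mathcal M)=\varepsilon.$$
By the conservation laws, Lemma 6(3) applies to $U_n(t_n)$. It produces an element of $\mathcal F^R_{s,m}$ at distance exactly $\varepsilon$ from $\mathcal M$, which is impossible. ∎

## 6. Generic uniqueness

**Proposition 8.** *Two profiles with the same values of $\sigma$, $c$, $\|\phi\|$ and $\|\psi\|$ coincide.*

*Proof.* Integrating (2) against $\phi'$ and $\psi'$ gives, on $(0,\infty)$,
$$
\phi'^2=\sigma\rho-\beta_1\rho^{1+q/2}-\alpha\rho\psi+\Pi,\qquad \psi'^2=c\psi^2-\beta_2\psi^{p+2}-\Pi. \tag{22}
$$
Label the profiles so that $\psi_1(0)\ge\psi_2(0)=:B$. Regard all quantities attached to the $i$-th profile as functions of the level $y=\psi_i(x)$. Then
$$\frac{d\Pi_i}{dy}=\alpha\rho_i,\qquad \frac{d^2\Pi_i}{dy^2}=2\alpha\sqrt{\rho_i}\,\frac{|\phi_i'|}{|\psi_i'|}.$$

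Let $\Delta=\Pi_1-\Pi_2$ on $(0,B)$. At a critical point with $\Delta>0$ we have $\rho_1=\rho_2$. By (22), $|\phi_1'|>|\phi_2'|$ and $|\psi_1'|<|\psi_2'|$ there, so $d^2\Delta/dy^2>0$. Thus $\Delta$ has no positive local maximum. In the same way it has no negative local minimum. Since $\Delta(0+)=0$, it does not change sign.

Let $x_i(y)$ be the inverse of $\psi_i$ on $(0,\infty)$, extended by zero for $y\ge\psi_i(0)$, and put $d=x_1-x_2$. By (22), $d$ is monotone on $(0,B]$. Also $d\ge0$ on $[B,\infty)$. So $d$ changes sign at most once.

The two profiles have the same value of $\int\psi^2$. They also have the same value of $\int\big(c\psi-\frac{\tau_2}{p+1}\psi^{p+1}\big)$, which equals $\frac\alpha2\|\phi\|^2$ by (2). The layer-cake formula gives
$$\int_0^\infty y\,d(y)\,dy=0,\qquad \int_0^\infty(c-\tau_2y^p)\,d(y)\,dy=0 .$$
Since $(c-\tau_2y^p)/y$ is strictly decreasing, the argument at the start of Step 1 in Section 3 shows that $d\equiv0$. So $\psi_1=\psi_2$, and then $\phi_1=\phi_2$ by (2). ∎

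**Proof of Theorem 1(c).** A locally semiconcave function of two variables is differentiable outside a set of Hausdorff dimension at most one [14, Chapter 4].

Suppose $I$ is differentiable at $(s,a)$, and take a profile in $\mathcal S_{s,a}$. The smooth function $(s',a')\mapsto E(\sqrt{s'/s}\,\phi,\sqrt{a'/a}\,\psi)$ touches $I$ from above at $(s,a)$. By (3), $\nabla I=(-\sigma,-c)$. So all profiles in $\mathcal S_{s,a}$ have the same multipliers, and Proposition 8 applies.

Similarly,
$$W^R(s,m)=\inf\big\{E(\sqrt sf,g)+(\|g\|^2-m)^2/s:\ \|f\|=1,\ \|g\|^2\le R\big\}.$$
By (17), this infimum can locally be restricted to a bounded subset of $Y$. So $W^R$ is locally semiconcave on the open set of admissible $(s,m)$. At a point of differentiability, the same touching argument and $a=m+sc/2$ give
$$\nabla W^R=(-\sigma-c^2/4,\,-c).$$
This determines $\sigma$, $c$ and $a$. By Proposition 8 there is only one orbit, and it is stable by part (a). ∎

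## 7. Nonuniqueness

**Proof of Theorem 2(a).** Put $\chi(a)=I(s,a)+a^2/s$. By (17), the coupling term is $O(\alpha)$ on minimizers. Hence, as $\alpha\to0$,
$$\chi(a)\to I(s,0)-C_1a^{5/3}+a^2/s$$
pointwise. The limit is strictly concave near $0$. So for small $\alpha$, the function $\chi$ is not convex on $(0,\infty)$.

The minimum points of $\Lambda$ are those of $\chi(a)-2ma/s$. Suppose there is exactly one, $a(m)$, for every $m$. Since $\chi$ is continuous and superlinear, $a(m)$ is continuous, tends to $0$ as $m\to-\infty$, and tends to $\infty$ as $m\to\infty$. Then $\chi$ has a supporting line at every $a>0$, so it is convex. This is a contradiction.

Thus for some $m$ the set $\mathcal A$ contains two points. The corresponding speeds $c=2(a-m)/s$ differ. ∎

**Proof of Theorem 2(b).** Take $\alpha=\varepsilon^3$ and $s=\varepsilon^{-4}$. Write $\phi(x)=\varepsilon^{-1}f(\varepsilon^2x)$ with $\|f\|=1$, and put $D=\alpha\phi^2=\varepsilon f(\varepsilon^2x)^2$. Then
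$$E(\phi,\psi)=\|f'\|^2+E(0,\psi)-\int D\psi,\qquad \|D\|=\|f\|_{L^4}^2 .$$
By scaling and the Gagliardo–Nirenberg inequality,
$$\inf_{\|f\|=1}\big(\|f'\|^2-\sqrt r\,\|f\|_{L^4}^2\big)=-C_2r^{2/3}$$
with $0<C_2<\infty$. Set $\Psi_0=0$ and
$$e_a(r)=-C_1r^\nu-C_2(a-r)^{2/3},\qquad 0\le r\le a.$$

*Claim.* Let $\varepsilon_n\to0$ and $a_n\to a>0$, and let $(\phi_n,\psi_n)$ be corresponding minimizing profiles. Then along a subsequence $\psi_n(0)\to\Psi_r(0)$, where $r$ minimizes $e_a$.

For an upper bound on the energy, fix $f$ and $r$. Test with $\psi=\Psi_r+\sqrt{a-r}\,D/\|D\|$, normalized to have mass $a_n$. As $\varepsilon\to0$, we have $D\rightharpoonup0$ in $L^2$ and $\|D'\|+\|D\|_{L^{p+2}}\to0$. Optimizing over $f$ and $r$ gives $\limsup E(\phi_n,\psi_n)\le\min e_a$.

For the lower bound, the Gagliardo–Nirenberg inequality shows that $f_n$ and $\psi_n$ are bounded in $H^1$. Since the $\psi_n$ are symmetric decreasing, a subsequence converges to some $\psi_\infty$ weakly in $H^1$, uniformly, and in $L^{p+2}$. Let $r=\|\psi_\infty\|^2$. We have $D_n\rightharpoonup0$ and $\|\psi_n-\psi_\infty\|^2\to a-r$, so
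$$\int D_n\psi_n\le\sqrt{a-r}\,\|D_n\|+o(1).$$
Therefore
$$\liminf E(\phi_n,\psi_n)\ge E(0,\psi_\infty)-C_2(a-r)^{2/3}\ge e_a(r).$$
Comparison with the upper bound shows that $r$ minimizes $e_a$ and that $\psi_\infty=\Psi_r$. This proves the claim.

Choose $a_+$ so large that $e_{a_+}(a_+)<e_{a_+}(0)$. If $a\le a_+$ and $r>0$ minimizes $e_a$, then
$$C_1r^\nu\ge C_2\big(a^{2/3}-(a-r)^{2/3}\big)\ge\tfrac23C_2a_+^{-1/3}r .$$
Since $\nu>1$, this gives $r\ge r_0$ for some $r_0\in(0,a_+]$ independent of $a$. Fix $a_-\in(0,r_0)$ and put $B_0=\frac12\Psi_{r_0}(0)$. By the claim, for all small $\varepsilon$, minimizing profiles satisfy:

* $\psi(0)\ne B_0$ for every $a\in[a_-,a_+]$;
* $\psi(0)<B_0$ for $a=a_-$;
* $\psi(0)>B_0$ for $a=a_+$.

Consider the set of $a\in[a_-,a_+]$ admitting a minimizing profile with $\psi(0)\le B_0$, and the set admitting one with $\psi(0)\ge B_0$. Both are nonempty, both are closed by Lemma 5(4), and together they cover the interval. So they intersect. At a common point $a$, the set $\mathcal S_{s,a}$ contains two different profiles, and hence two orbits. ∎

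## References

1. J. Albert, J. Angulo Pava, *Existence and stability of ground-state solutions of a Schrödinger–KdV system*, Proc. Roy. Soc. Edinburgh A 133 (2003), 987–1029.
2. J. Albert, S. Bhattarai, *Existence and stability of a two-parameter family of solitary waves for an NLS-KdV system*, Adv. Differential Equations 18 (2013), 1129–1164.
3. J. Angulo Pava, *Stability of solitary wave solutions for equations of short and long dispersive waves*, Electron. J. Differential Equations 2006, No. 72.
4. S. Bhattarai, A. J. Corcho, M. Panthee, *Well-posedness for multicomponent Schrödinger–gKdV systems and stability of solitary waves with prescribed mass*, arXiv:1509.08188.
5. J. E. Brothers, W. P. Ziemer, *Minimal rearrangements of Sobolev functions*, J. Reine Angew. Math. 384 (1988), 153–179.
6. T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.
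7. L. Chen, *Orbital stability of solitary waves of the nonlinear Schrödinger–KdV equation*, J. Partial Differential Equations 12 (1999), 11–25.
8. R. Chen, J. Wang, *Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system*, arXiv:2612.05010.
9. P. Cui, S. Ji, *Existence and nonlinear stability of solitary wave solutions for coupled Schrödinger–KdV systems*, Electron. J. Differential Equations 2021, No. 72.
10. D. Garrisi, V. Georgiev, *Orbital stability and uniqueness of the ground state for NLS in dimension one*, arXiv:1605.09095.
11. J. Hornick, D. E. Pelinovsky, *Bifurcations of solitary waves in a coupled system of long and short waves*, arXiv:2603.28531.
12. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
13. O. Lopes, *Uniqueness of a symmetric positive solution to an ODE system*, Electron. J. Differential Equations, 2009.
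14. P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
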